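\documentclass[12pt,a4paper]{report}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rs}{{}^{(3)}\!R}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{4cm}
\Large{STABLE QUINTESSENTIAL INFLATION\\ FROM A SINGLE MIMETIC FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2.5cm}
We construct a model in which one mimetic field drives inflation, reheats the universe, and remains as dark matter and dark energy. The mimetic action is supplemented by one term with a constant coefficient: the squared spatial gradient of $G_{\mu\nu}u^\mu u^\nu$, where $u_\mu$ is the direction of the field's gradient. This term changes neither the Friedmann solutions nor the gravitational waves. It makes the scalar mode propagate with no ghost and no gradient instability, also in the presence of ordinary fluids. For every non-negative, non-increasing potential we prove a bound on the growth of linear perturbations that is uniform in the wavelength and holds through reheating. A smooth potential and a phenomenological decay rate then give power-law inflation followed by the $\Lambda$CDM history. The primordial perturbations are adiabatic and, when the new length scale exceeds the inflationary Hubble radius, they obey
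\[
r=48\left[\frac{1-n_s}{3(3-n_s)}\right]^{(4-n_s)/2}.
\]
For the measured tilt this gives $r\approx0.013$--$0.019$.
\end{titlepage}

\chapter{Introduction}

Quintessential inflation attributes the early and the present acceleration of the universe to one scalar field \cite{pv}. Mimetic gravity \cite{cm} is a natural setting for this idea, because its scalar also behaves as dark matter. With $8\pi G=1$ and signature $(+,-,-,-)$, the action is \cite{lsv,golovnev,cmv}
\begin{equation}\label{S0}
S_0=\int d^4x\sqrt{-g}\,\Big[-\frac12R+\lambda\,(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-1)-V(\phi)+L_m\Big].
\end{equation}
The multiplier $\lambda$ fixes the norm of $\partial_\mu\phi$, and the metric equation reads
\begin{equation}
G_{\mu\nu}=\rho_d\,\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}+T_{\mu\nu},\qquad \rho_d\equiv2\lambda .
\end{equation}
The field therefore supplies a dust density $\rho_d$ and a vacuum energy $V$. In a flat Friedmann universe $\phi=t$, and without other matter the variable $y=a^{3/2}$ obeys \cite{cmv}
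\begin{equation}\label{yeq}
\ddot y-\frac34V(t)\,y=0 .
\end{equation}

Khalifeh \cite{khalifeh} used (\ref{yeq}) to propose a quintessential inflation scenario with a potential defined on three time intervals. In that scenario the energy density diverges at the end of inflation and has to be patched, and no radiation is produced. Nucleosynthesis and the microwave background are left for future work. Smooth mimetic backgrounds joining several eras have since been obtained \cite{noo,dutta} (see \cite{malaeb} for a recent review). The main difficulty lies in the perturbations.

In (\ref{S0}) the scalar mode has zero sound speed, so it cannot be quantized in the usual way. The term $(\Box\phi)^2$, introduced for this reason in \cite{cmv} and adopted in \cite{khalifeh}, leads to a ghost or a gradient instability \cite{ramazanov,fgm}. The same is true of a wide class of extensions linear in the curvature \cite{tk,lmnv}. In the cases with zero sound speed, these works found a Hamiltonian unbounded from below once matter is added, which was later traced to the non-propagating dust mode \cite{ganz}.

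The known cure is to couple the extrinsic and intrinsic curvatures of the slices of constant $\phi$ \cite{hnk,zheng,gmf}, and we use this idea. The closest precedent is the example of Hirano, Nishi and Kobayashi \cite{hnk}. It adds the square of a time-dependent combination of the two curvatures, and it is stable in a universe containing only mimetic dust, with gravitational waves slower than light. Hosseini Mansoori, Talebian and Firouzjahi \cite{mtf} obtained stable mimetic inflation from a coupling $F(\Box\phi)R$. Their model needs a negative potential, and they leave open both reheating and the return to general relativity. Chamseddine and Mukhanov \cite{cm26} recently produced the observed amount of mimetic dark matter with a Gauss--Bonnet coupling, but there inflation is driven by a second field.

To our knowledge, no earlier model has a propagating mimetic mode that is shown to be stable, together with ordinary matter, from inflation to dark energy. This paper gives one. In Chapter 2 we introduce the new term, choose the potential and solve for the background. We then show that ghosts and gradient instabilities are absent, bound the growth of every mode, and derive the primordial spectrum and its transfer through reheating. Chapter 3 lists what remains open.

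\chapter{The Model}

\section{Inspiration from Capillary Fluids}

In general relativity, the gradient energy of the curvature perturbation gets its correct sign when the lapse is eliminated. The mimetic constraint freezes the lapse, and the wrong sign remains \cite{hnk}. The geometric quantity that multiplies the lapse perturbation is
\begin{equation}
\G=G_{\mu\nu}u^\mu u^\nu,\qquad u_\mu=\frac{\partial_\mu\phi}{\sqrt{g^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi}},
\end{equation}
which suggests adding a term quadratic in $\delta\G$. On the background, $\G$ is the total energy density. A capillary fluid has an energy proportional to the squared gradient of its density \cite{korteweg}, and this energy vanishes in every homogeneous state. By analogy we take
\begin{equation}\label{S}
S=S_0-\frac{\ell^4}{2}\int d^4x\sqrt{-g}\;(u^\mu u^\nu-g^{\mu\nu})\,\partial_\mu\G\,\partial_\nu\G ,
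\end{equation}
where $\ell>0$ is a constant length. The use of the mimetic field to write higher spatial derivatives covariantly goes back to \cite{cmr}. Being quadratic in the curvature, (\ref{S}) lies outside the classes of \cite{tk,lmnv}.

Choose $\phi=t$ and write $ds^2=N^2dt^2-\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt)$. Apart from the matter term, the action becomes
\begin{equation}\label{adm}
\int dt\,d^3x\,N\sqrt\gamma\,\Big[\frac12\big(K_{ij}K^{ij}-K^2+\Rs\big)+\lambda\Big(\frac1{N^2}-1\Big)-V-\frac{\ell^4}{2}\gamma^{ij}\partial_i\G\,\partial_j\G\Big],
\end{equation}
where $K_{ij}$ is the extrinsic curvature and
\begin{equation}
\G=\frac12\big(\Rs+K^2-K_{ij}K^{ij}\big).
\end{equation}
The constraint gives $N=1$, and the lapse equation determines $\lambda$. Only first time derivatives of $\gamma_{ij}$ appear, and none of $N^i$. With spatial diffeomorphism invariance, this leaves at most $6-3=3$ degrees of freedom. Initial data are always posed on slices of constant $\phi$.

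The new term is quadratic in $\partial_i\G$, so its first variation vanishes on every Friedmann metric. Since $\G$ is a spatial scalar, it has no first-order vector or tensor perturbation. Hence \emph{the backgrounds and their linear vector and tensor modes are exactly those of} (\ref{S0}). In particular, gravitational waves travel at the speed of light.

Ordinary matter consists of perfect fluids with $p_A=c_A^2\rho_A$, where the constants satisfy $0<c_A^2\le1/3$. One of them is radiation, $A=r$. We describe reheating as is customary for an oscillating inflaton \cite{astw}, by letting the dust decay:
\begin{equation}\label{decay}
\nabla_\mu T_A^{\mu\nu}=\Gamma_A\,\rho_d\,u^\nu,\qquad \Gamma_r=\Gamma(\phi)\ge0,\qquad \Gamma_A=0\ \ (A\ne r).
\end{equation}
The rate $\Gamma$ is a phenomenological input and is not derived from the action.

The model is defined by the constraint, the metric equation of (\ref{S}), and (\ref{decay}). These equations are compatible. By diffeomorphism invariance, the divergence of the mimetic stress tensor is parallel to $u^\nu$ whenever the constraint holds. The Bianchi identity therefore gives a single condition, the evolution equation of $\rho_d$, which is the Euler--Lagrange equation of $\phi$ when $\Gamma=0$.

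Put $w_A=\rho_A+p_A$, $w=\sum_Aw_A$ and $p=\sum_Ap_A$. The flat background obeys
\begin{align}
3H^2&=V+\rho_d+\sum_A\rho_A, & \dot H&=-\tfrac12(\rho_d+w),\label{bg1}\\
\dot\rho_d+(3H+\Gamma)\rho_d&=-V', & \dot\rho_A+3Hw_A&=\Gamma_A\rho_d .\label{bg2}
\end{align}
Throughout the paper we assume
\begin{equation}\label{hyp}
V\ge0,\qquad V'\le0,\qquad\text{and initially}\quad H>0,\quad \rho_d>0,\quad\rho_A\ge0 .
\end{equation}
By (\ref{bg2}) the dust density stays positive. Then $H$ stays positive and decreases, so the solution exists for all later times. We will often use
\begin{equation}\label{basic}
\rho_d\le3H^2,\qquad w\le4H^2,\qquad 0<-\dot H\le2H^2 .
\end{equation}

\section{The Potential}

Fix $0<\epsilon\le1/4$ and a time $t_1>0$, and set
\[
H_1=\frac1{\epsilon t_1},\qquad t_2=t_1+H_1^{-1},\qquad t_3=t_1+2H_1^{-1}.
\]
Let $\Theta(\phi)$ be any smooth non-increasing function equal to $1$ for $\phi\le t_1$ and to $0$ for $\phi\ge t_2$. For $\phi>0$ we choose
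\begin{equation}\label{V}
V(\phi)=\Theta(\phi)\,\frac{3-2\epsilon}{\epsilon^2\phi^2}+\big[1-\Theta(\phi)\big]\Lambda,\qquad 0<\Lambda\ll H_1^2 .
\end{equation}
This potential is smooth, positive and non-increasing. The rate $\Gamma$ is any smooth non-negative function supported in $[t_2,t_3]$, and we write $N_r=\int\Gamma\,d\phi$. No fluid is present initially.

For $t\le t_1$ the potential has the inverse-square form of \cite{cmv}. The solutions of (\ref{yeq}) are $t^{3/(2\epsilon)}$ and $t^{1-3/(2\epsilon)}$. The second decays relative to the first as $a^{-(3-\epsilon)}$, so the attractor is power-law inflation \cite{lm},
\begin{equation}\label{pl}
a\propto t^{1/\epsilon},\qquad H=\frac1{\epsilon t},\qquad \rho_d=2\epsilon H^2 .
\end{equation}
We take this solution as the background.

Between $t_1$ and $t_2$ the vacuum energy turns into dust, and inflation ends. Write $a_i=a(t_i)$. Since $H$ decreases and $d(H^{-1})/dt\le2$, we have
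\begin{equation}\label{short}
a_3/a_1\le e^2,\qquad H\ge H_1/5\quad\text{on }[t_1,t_3].
\end{equation}

For $t\ge t_2$ we have $V'=0$. With $D=a_2^3\rho_d(t_2)$ and $n(t)=\int_{t_2}^t\Gamma\,dt'$, equations (\ref{bg2}) integrate to
\begin{equation}\label{reh}
a^3\rho_d=De^{-n},\qquad a^4\rho_r=D\int_{t_2}^ta\,\Gamma e^{-n}\,dt' .
\end{equation}
By the mean value theorem, the last integral equals $\bar a\,(1-e^{-N_r})$ for $t\ge t_3$, with $a_2\le\bar a\le a_3$. The expansion after reheating is therefore
\begin{equation}\label{lcdm}
3H^2=\frac{D\bar a\,(1-e^{-N_r})}{a^4}+\frac{De^{-N_r}}{a^3}+\Lambda,\qquad a_{\rm eq}=\bar a\,(e^{N_r}-1),
\end{equation}
where $a_{\rm eq}$ marks the equality of dust and radiation. This is the flat $\Lambda$CDM history, with a real radiation fluid. The radiation era lasts about $N_r$ e-folds, so the very small initial fraction of dark matter requires no cancellation between large terms.

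\section{The Perturbations}

This section and the next apply to any potential satisfying (\ref{hyp}). For scalar perturbations we fix the spatial gauge by
\[
\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad N^i=\partial_i\beta,
\]
and define $b=\partial^2\beta$ and, for a Fourier mode, $q=k^2/a^2$. Then
\[
K^i{}_j=h\,\delta^i_j-\partial_i\partial_j\beta,\qquad h=H+\dot\zeta-N^k\partial_k\zeta .
\]
To first order,
\begin{equation}\label{dG}
\delta K=3\dot\zeta-b,\qquad \Rs=4q\zeta,\qquad \delta\G=2q\zeta+2H\delta K .
\end{equation}

To expand (\ref{adm}), note that
\[
\tfrac12(K_{ij}K^{ij}-K^2)=-3h^2+2hb+\tfrac12\big[(\partial_i\partial_j\beta)^2-b^2\big].
\]
At second order the last bracket is a total derivative, and so is $6H(N^k\partial_k\zeta+\zeta b)$. We integrate the term $-18a^3H\zeta\dot\zeta$ by parts and use $2\dot H+3H^2=V-p$. This gives
\begin{equation}\label{Lg}
\frac{L_g}{a^3}=-3\dot\zeta^2+2\dot\zeta b+q\zeta^2-\frac{\ell^4}{2}q\,\delta\G^2-\frac92p\,\zeta^2 .
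\end{equation}

Write the fluid velocities as $u_{Ai}=\partial_i(j_A/w_A)$, and set
\[
j=\sum_Aj_A,\quad \delta\rho_m=\sum_A\delta\rho_A,\quad \delta\rho=\delta\rho_d+\delta\rho_m,\quad \delta p=\sum_Ac_A^2\delta\rho_A,\quad \sigma=\ell^4q\,\delta\G .
\]
The fluids contribute $a^3j$ to the variation with respect to $b$. They contribute $3a^3e^{3\zeta}(p+\delta p)$ to the variation with respect to $\zeta$, which cancels the effect of the last term of (\ref{Lg}). In the lapse equation the new term contributes $6H^2\sigma$, because $\partial\G/\partial N=-6H^2$ on the background. The equations for $N$, $b$ and $\zeta$ are thus
\begin{align}
\delta\rho&=\delta\G+6H^2\sigma,\label{eN}\\
\dot\zeta&=-H\sigma-\tfrac12j,\label{eb}\\
\Big(\frac d{dt}+3H\Big)(\delta K+3H\sigma)&=-q\zeta+q\sigma-\tfrac32\delta p .\label{ez}
\end{align}
The traceless spatial equation follows from the Bianchi identity, since (\ref{decay}) transfers no momentum along the slices.

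Define
\begin{equation}\label{fW}
\theta=\delta K+3H\sigma,\qquad f=\frac{6\ell^4H^2q}{1+6\ell^4H^2q},\qquad W=\frac{fq}{6H^2}.
\end{equation}
Then (\ref{eN}) gives
\begin{equation}\label{con}
\sigma=\frac{f\,\delta\rho}{6H^2},\qquad \delta\rho=2q\zeta+2H\theta .
\end{equation}
Differentiating the second relation and using (\ref{eb}) and (\ref{ez}), we find
\[
\delta\dot\rho=-3H(\delta\rho+\delta p)-qj-(\rho_d+w)\theta .
\]
The energy component of (\ref{decay}) is
\[
\delta\dot\rho_A+3H(1+c_A^2)\delta\rho_A+w_A\delta K+qj_A=\Gamma_A\delta\rho_d .
\]
Subtracting these from the previous equation gives the equation for $\delta\rho_d$. Together with (\ref{ez}) and the momentum component of (\ref{decay}), we obtain the closed system
\begin{align}
\dot\theta+2H\theta&=\big(W-\tfrac12\big)\delta\rho-\tfrac32\delta p,\label{s1}\\
\delta\dot\rho_d+(3H+\Gamma)\delta\rho_d&=-\rho_d\theta-\frac{fw}{2H}\delta\rho,\label{s2}\\
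\delta\dot\rho_A+3H(1+c_A^2)\delta\rho_A&=-w_A\theta+\frac{fw_A}{2H}\delta\rho-qj_A+\Gamma_A\delta\rho_d,\label{s3}\\
\dot j_A+3Hj_A&=c_A^2\delta\rho_A .\label{s4}
\end{align}
For $f=W=\Gamma=0$ these are the synchronous-gauge equations of general relativity with cold dark matter.

The absence of ghosts is a statement about the action, so for this question we take $\Gamma=0$. Represent each fluid by a Lagrangian $p_A(\mu_A)$, with $\mu_A^2=g^{\mu\nu}\partial_\mu\chi_A\partial_\nu\chi_A$ and $n_A=dp_A/d\mu_A\propto a^{-3}$. Then $j_A=n_A\delta\chi_A$, and
\[
\delta\mu_A=\delta\dot\chi_A-N^i\partial_i\delta\chi_A-\frac{(\partial\delta\chi_A)^2}{2a^2\dot\chi_A}
\]
to second order. Expanding $a^3e^{3\zeta}p_A$ and integrating by parts gives
\begin{equation}\label{Lm}
\frac{L_m}{a^3}=\frac92p\,\zeta^2+jb-3j\dot\zeta+\sum_A\left[\frac{(\dot j_A+3Hj_A)^2}{2c_A^2w_A}-\frac{qj_A^2}{2w_A}\right].
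\end{equation}

Add (\ref{Lg}) and (\ref{Lm}), and substitute $b=3\dot\zeta+q\zeta/H-\delta\G/(2H)$ from (\ref{dG}). The variable $\delta\G$ is now auxiliary, and eliminating it yields $(2\dot\zeta+j)^2/(8\ell^4H^2q)$. An integration by parts replaces $q\zeta^2+2q\zeta\dot\zeta/H$ by $q\dot H\zeta^2/H^2$. Using (\ref{bg1}) and completing the squares, we arrive at
\begin{equation}\label{L2}
\begin{split}
\frac{L}{a^3}={}&3\dot\zeta^2+\frac{(2\dot\zeta+j)^2}{8\ell^4H^2q}+\sum_A\frac{(\dot j_A+3Hj_A)^2}{2c_A^2w_A}-q\,\mathcal U,\\
\mathcal U={}&\frac{\rho_d\,\zeta^2}{2H^2}+\sum_A\frac{1}{2w_A}\Big(j_A-\frac{w_A\zeta}{H}\Big)^2 .
\end{split}
\end{equation}
The kinetic matrix is positive definite for every $k$. The gradient form $\mathcal U$ is positive definite if and only if $\rho_d>0$.

As $k\to\infty$ the kinetic form tends to $\mathcal K=3\zeta^2+\sum_Aj_A^2/(2c_A^2w_A)$. The squared propagation speeds are the eigenvalues of $\mathcal U$ relative to $\mathcal K$. Minimizing over the $j_A$ gives
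\[
\min_{j_A}\,(\mathcal K-\mathcal U)=\frac{\zeta^2}{2H^2}\Big[6H^2-\rho_d-\sum_A\frac{w_A}{1-c_A^2}\Big]\ge\frac{\zeta^2}{2H^2}(\rho_d+2V),
\]
because $w_A/(1-c_A^2)\le2\rho_A$ when $c_A^2\le1/3$. For $\zeta=0$ the form $\mathcal K-\mathcal U$ is also positive, since $c_A<1$. Hence $0<\mathcal U<\mathcal K$.

Finally, take $\zeta$ and $\delta\chi_A$ as coordinates, so that $\dot j_A+3Hj_A=n_A\delta\dot\chi_A$. The Hamiltonian of (\ref{L2}), divided by $a^3$, is the positive kinetic energy plus $q\,\mathcal U-j^2/(8\ell^4H^2q)$. The Cauchy--Schwarz inequality gives $j^2\le2(w+w^2/\rho_d)\,\mathcal U$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Assume (\ref{hyp}) and $\Gamma=0$. For every $\ell>0$, the scalar perturbations of the mimetic field and the fluids have no ghost and no gradient instability. All their high-frequency speeds lie strictly between $0$ and $1$. The Hamiltonian is positive definite for all wavelengths short enough that $4\ell^4H^2q^2\rho_d>w(w+\rho_d)$.}
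\medskip

The condition $\rho_d>0$ cannot be dropped: for $\rho_d<0$, one squared speed is negative. It is the same positivity condition that was identified for the original theory in \cite{barvinsky}.

\section{The Growth Bound}

Result 1 does not exclude fast growth at intermediate wavelengths, and it does not cover reheating. We now treat both, directly from (\ref{s1})--(\ref{s4}). The coefficients are real, so it suffices to consider real solutions. In this section $C$ and $O(\cdot)$ involve only absolute numerical constants.

Define
\[
B=1+W,\qquad s=\frac{fw}{2HB},\qquad \xi=\delta\rho_d+s\theta,\qquad m=\rho_d+\frac{H^2}{B},
\]
and the energy
\begin{equation}\label{E}
E=\frac{\theta^2}{B}+\frac{\xi^2}{m}+\sum_AE_A,\qquad E_A=\frac1{w_A}\Big(\delta\rho_A^2+\frac{q\,j_A^2}{c_A^2}\Big).
\end{equation}
From (\ref{basic}) we have $0\le s\le2H/B$ and $H^2/B\le m\le4H^2$. It follows that
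\begin{equation}\label{b1}
|\theta|\le\sqrt{BE},\qquad |\delta\rho_d|\le3\sqrt{mE}\le6H\sqrt E,\qquad \sum_A|\delta\rho_A|\le2H\sqrt E .
\end{equation}
In particular $\delta\rho$ and $\delta p$ are $O(H\sqrt E)$.

The logarithmic derivatives of $q$, $H$, $f$ and $B$ are all $O(H)$. Put $\Omega=H+\Gamma$. Equations (\ref{bg2}) and the condition $V'\le0$ then give
\begin{equation}\label{b2}
\dot s=O(\Omega H/B),\qquad \dot m\ge-C\,\Omega\,m .
\end{equation}
We differentiate the three parts of $E$ in turn.

First, (\ref{s1}) can be written as
\[
\dot\theta=B\,\delta\rho-\tfrac32(\delta\rho+\delta p)-2H\theta .
\]
Since $\delta\rho=\xi+\delta\rho_m-s\theta$ and $Bs\le2H$, we get
\begin{equation}\label{E1}
\frac d{dt}\frac{\theta^2}{B}=2\theta(\xi+\delta\rho_m)+O(HE).
\end{equation}

Second, the last term of (\ref{s2}) equals $-sB\,\delta\rho$. It cancels against $s\dot\theta$ in the derivative of $\xi$, leaving
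\[
\dot\xi=-m\theta+\frac{H^2}{B}\theta-(3H+\Gamma)\delta\rho_d-\frac32s(\delta\rho+\delta p)+(\dot s-2Hs)\theta .
\]
By (\ref{b1}), (\ref{b2}) and $H/\sqrt B\le\sqrt m$, every term after the first is $O(\Omega\sqrt{mE})$. Therefore
\begin{equation}\label{E2}
\frac d{dt}\frac{\xi^2}{m}\le-2\theta\xi+C\,\Omega E .
\end{equation}

Third, the terms $qj_A\delta\rho_A$ cancel between (\ref{s3}) and (\ref{s4}). Using $\dot w_A/w_A=-3H(1+c_A^2)+\Gamma_A\rho_d/\rho_A$, we find
\[
\dot E_A\le-2\theta\,\delta\rho_A+\frac fH\,\delta\rho_A\,\delta\rho+CHE_A+\frac{\Gamma_A}{w_A}\Big(2\,\delta\rho_A\,\delta\rho_d-\frac{\rho_d}{\rho_A}\delta\rho_A^2\Big).
\]
Summed over $A$, the second term is $O(HE)$. Completing the square shows that the last bracket is at most $\delta\rho_A^2+\rho_A\delta\rho_d^2/(\rho_d+\rho_A)$. Put $\hat\Gamma=\Gamma H^2/(\rho_d+\rho_r)$, so that $\Gamma\le3\hat\Gamma$. Then (\ref{b1}) gives
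\begin{equation}\label{E3}
\sum_A\dot E_A\le-2\theta\,\delta\rho_m+C(H+\hat\Gamma)E .
\end{equation}

In the sum of (\ref{E1}), (\ref{E2}) and (\ref{E3}), the terms containing $\theta$ cancel. Hence $\dot E\le C(H+\hat\Gamma)E$, which we can integrate.

\medskip
\noindent\textbf{Result 2.} \emph{Under (\ref{hyp}), every scalar mode satisfies, for $t\ge t'$,}
\begin{equation}\label{bound}
E(t)\le E(t')\left[\frac{a(t)}{a(t')}\right]^{C}\exp\left(C\int_{t'}^t\frac{\Gamma H^2}{\rho_d+\rho_r}\,dt''\right).
\end{equation}
\emph{The constant $C$ is independent of $k$, $\ell$, $V$, $\Gamma$, the densities and the sound speeds of the fluids.}
\medskip

By (\ref{b1}), $E$ controls all the density perturbations. Outside reheating they can thus grow only as a fixed power of $a$, as in ordinary Jeans growth. During reheating in the model (\ref{V}), the exponential factor is about $e^{CN_r/3}$, the same for every wavelength. Baryons may be included as a fluid with arbitrarily small $c_A$.

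If the radiation is created from zero density, we start it with a small unperturbed density and let that density tend to zero. The coefficients of (\ref{s1})--(\ref{s4}) are regular in this limit, and the bound is uniform.

\section{The Spectrum}

We return to the potential (\ref{V}). Here the constants in $O(\cdot)$ are uniform for $0<\epsilon\le1/4$. During inflation, (\ref{L2}) and (\ref{pl}) give
\begin{equation}\label{Linf}
L=3a^3\Big(\frac{\dot\zeta^2}{f}-c_s^2\,q\,\zeta^2\Big),\qquad c_s^2=\frac\epsilon3 .
\end{equation}
A small sound speed is known to reduce the tensor-to-scalar ratio \cite{gm}, and it has been used to rescue power-law inflation \cite{us}. There it is an adjustable parameter, whereas here it is fixed by $\epsilon$.

Define
\[
\alpha=\frac{\epsilon}{1-\epsilon},\qquad \nu=\frac32+\alpha,\qquad x=\frac{c_sk}{(1-\epsilon)aH}.
\]
Let $a_k$ and $H_k$ be the values at $x=1$, so that $a=a_kx^{1/2-\nu}$ and $H=H_kx^\alpha$. Then
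\begin{equation}\label{xl}
1-f=\frac1{1+(x/x_\ell)^{2+4\alpha}},\qquad x_\ell^{2+4\alpha}=\frac{\epsilon}{18(1-\epsilon)^2(\ell H_k)^4}.
\end{equation}
We consider $\ell H_k\gg1$, so that $x_\ell\ll1$. With a prime denoting $d/dx$, the mode equation is
\begin{equation}\label{mode}
\zeta'=f\,x^{2\nu-1}\Pi,\qquad \Pi'=-x^{1-2\nu}\zeta .
\end{equation}
For $f=1$ it is solved by the Hankel functions
\[
U=\sqrt{\pi/2}\;x^\nu H^{(1)}_\nu(x),\qquad P=\sqrt{\pi/2}\;x^{1-\nu}H^{(1)}_{\nu-1}(x),
\]
which satisfy $\bar UP-U\bar P=2i$. At early times the canonical variable is $\sqrt6\,a\zeta$. The vacuum mode is therefore
\[
(\zeta,\Pi)=\mathcal N_k\big[Z_+(U,P)+Z_-(\bar U,\bar P)\big],\qquad \mathcal N_k=\frac{1}{a_k\sqrt{12c_sk}},
\]
with $Z_+\to1$ and $Z_-\to0$ as $x\to\infty$.

Substituting in (\ref{mode}) gives
\[
|Z_+'|+|Z_-'|\le(1-f)\,x^{2\nu-1}|P|^2\,\big(|Z_+|+|Z_-|\big).
\]
The asymptotics of the Hankel function imply $x^{2\nu-1}|P|^2=O(1+x^{-2\alpha})$. By Gronwall's inequality and (\ref{xl}),
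\begin{equation}\label{Z}
|Z_+-1|+|Z_-|\le e^I-1,\qquad I=\int_0^\infty(1-f)\,x^{2\nu-1}|P|^2\,dx=O\big(x_\ell^{1-2\alpha}\big).
\end{equation}

For small $x$ we have $U=U(0)[1+O(x^2)]$ and $x^{2\nu}P=O(x^2)$. Moreover $|U(0)|^2=4^\nu\Gamma_E(\nu)^2/(2\pi)$, where $\Gamma_E$ is Euler's function. Let $q_1=k^2/a_1^2\ll H_1^2$ and $F=(1-\epsilon)^2|U(0)|^2$. The spectrum at $t_1$ is
\begin{equation}\label{Pz}
\mathcal P_\zeta=\frac{k^3|\zeta|^2}{2\pi^2}=\frac{F\,H_k^2}{24\pi^2c_s^3}\Big[1+O\big(x_\ell^{1-2\alpha}\big)+O\big(q_1/H_1^2\big)\Big].
\end{equation}

The tensor modes are those of general relativity. They obey (\ref{mode}) with $f=1$ and with $x$ replaced by $x/c_s$. Their spectrum is the standard one, $\mathcal P_T=2FH_T^2/\pi^2$, where $H_T=H_kc_s^\alpha$ is the Hubble rate at $x=c_s$. Since $H_k\propto k^{-\alpha}$, the leading terms give
\begin{equation}\label{nsr}
n_s-1=n_T=-\frac{2\epsilon}{1-\epsilon},\qquad r=\frac{\mathcal P_T}{\mathcal P_\zeta}=48\Big(\frac\epsilon3\Big)^{\nu}.
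\end{equation}

It remains to carry (\ref{Pz}) through reheating. This needs care, because only a fraction $e^{-N_r}$ of the dust survives, and a small error could become a large isocurvature mode. We consider modes with
\begin{equation}\label{long}
q_1\le\frac{H_1^2}{25},\qquad \kappa\equiv8\ell^4H_1^2q_1e^{N_r}<1 .
\end{equation}
By (\ref{short}), $q\le H^2$ on $[t_1,t_3]$, and so $W\le1/6$ there. By (\ref{reh}), $\rho_r/\rho_d\le e^{N_r}$. Since $q$ and $H$ decrease,
\begin{equation}\label{small}
f\le\kappa,\qquad W\le\kappa,\qquad fw/\rho_d\le\kappa\qquad\text{for all }t\ge t_1 .
\end{equation}

Introduce the variables
\[
\delta_d=\frac{\delta\rho_d}{\rho_d},\qquad \delta_r=\frac{\delta\rho_r}{\rho_r},\qquad J=\frac{Hj}{\rho_r},\qquad \vartheta=\frac\theta H,
\]
and let $M$ be the largest of their moduli. As before, the radiation starts with an arbitrarily small unperturbed density. We have $|\delta\rho|\le3H^2M$ and $|\delta p|\le H^2M$. Equations (\ref{s1})--(\ref{s4}) become
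\begin{align*}
\dot\vartheta&=-\Big(2H+\frac{\dot H}{H}\Big)\vartheta+\frac{(2W-1)\delta\rho-3\delta p}{2H},\\
\dot\delta_d&=\frac{V'}{\rho_d}\,\delta_d-H\vartheta-\frac{fw}{2H\rho_d}\,\delta\rho,\\
\dot\delta_r&=\frac{\Gamma\rho_d}{\rho_r}(\delta_d-\delta_r)-\frac43H\vartheta+\frac{2f}{3H}\,\delta\rho-\frac qHJ,\\
\dot J&=\Big(\frac{\dot H}{H}-\frac{\Gamma\rho_d}{\rho_r}\Big)J+HJ+\frac13H\delta_r .
\end{align*}

In each equation, the first term on the right cannot increase the modulus of the variable when that modulus equals $M$. On $[t_1,t_3]$ the remaining terms are bounded by $3HM$, $\frac52HM$, $\frac{13}3HM$ and $\frac43HM$, respectively. The upper right derivative of $M$ is therefore at most $5HM$, however large $\Gamma$ and $|V'|$ are. Equation (\ref{eb}) also gives $|\dot\zeta|\le2HM$. With (\ref{short}) we obtain
\begin{equation}\label{transfer}
M(t_3)\le e^{10}M(t_1),\qquad |\zeta(t_3)-\zeta(t_1)|\le\tfrac25e^{10}M(t_1).
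\end{equation}

During inflation, (\ref{eb}), (\ref{con}) and (\ref{mode}) give
\[
\delta\rho_d=6(1-\epsilon)H^2x^{2\nu}\Pi,\qquad \theta=\frac{\delta\rho_d-2q\zeta}{2H}.
\]
Using $x^{2\nu}P=O(x^2)$ and $x^2=O(\epsilon q/H^2)$, we find $M(t_1)=O(q_1/H_1^2)\,|\zeta(t_1)|$. The isocurvature perturbation $\delta_d-\frac34\delta_r$ is at most $\frac74M$ in modulus. Eliminating $\epsilon$ from (\ref{nsr}), we reach the final result.

\medskip
\noindent\textbf{Result 3.} \emph{In the model (\ref{V}) with $\ell H_k\gg1$, the modes satisfying (\ref{long}) enter the radiation era with the spectrum (\ref{Pz}), and their isocurvature component is $O(q_1/H_1^2)\,\zeta$. Their later evolution obeys the equations of general relativity with cold dark matter, up to the coefficients bounded in (\ref{small}). Up to the errors shown in (\ref{Pz}), $n_T=n_s-1$ and}
\begin{equation}\label{final}
r=48\left[\frac{1-n_s}{3(3-n_s)}\right]^{(4-n_s)/2},
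\end{equation}
\emph{independently of $\ell$ and of the shapes of $\Theta$ and $\Gamma$.}

\section{The Parameters}

The tilt fixes $\epsilon$. Planck finds $n_s=0.9649\pm0.0042$ \cite{planck}, and its combination with ACT, lensing and baryon acoustic oscillations gives $n_s=0.974\pm0.003$ \cite{act}. Evaluating (\ref{nsr}) and (\ref{final}) gives
\begin{center}
\begin{tabular}{ccc}
$n_s$ & $\epsilon$ & $r$\\ \hline
$0.965$ & $0.0172$ & $0.019$\\
$0.9695$ & $0.0150$ & $0.016$\\
$0.974$ & $0.0128$ & $0.013$
\end{tabular}
\end{center}
All three values lie below the bound $r<0.036$ \cite{bk}. A canonical inflaton on the same backgrounds gives $r=16\epsilon>0.2$, which is excluded.

The other parameters depend mildly on the shapes of $\Theta$ and $\Gamma$, so we give only estimates, for $\epsilon=0.015$.
\begin{itemize}
\item The amplitude $\mathcal P_\zeta=2.1\times10^{-9}$ at $k=0.05\,\mathrm{Mpc}^{-1}$ requires $H_k\approx1.3\times10^{-5}$. This scale leaves the Hubble radius about $56$ e-folds before $t_1$. Hence $H_1\approx5.5\times10^{-6}$ and $t_1\approx3\times10^{-36}\,$s.
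\item The reheating temperature is of order $10^{15}\,$GeV. The observed dark matter mass per unit entropy, about $0.44\,$eV, then requires $\rho_r/\rho_d$ of a few times $10^{24}$ at $t_3$. This means $N_r\approx57$. Nucleosynthesis takes place on the standard radiation-dominated background.
\item The present dark energy density gives $\Lambda\approx7\times10^{-121}$.
\item For $\ell=10^7$ in Planck units, the same scale has $x_\ell^{1-2\alpha}<10^{-5}$, $q_1/H_1^2\sim10^{-48}$ and $\kappa\sim10^{-15}$. The corrections in Result 3 are then negligible.
\end{itemize}

\chapter{Conclusion}

One constant-coefficient term, (\ref{S}), gives the mimetic field a propagating scalar mode while leaving the Friedmann solutions and the gravitational waves unchanged. For every non-negative, non-increasing potential and positive dust density, this mode and those of the ordinary fluids are free of ghosts and gradient instabilities. Their growth is bounded uniformly in the wavelength, also during reheating.

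With the smooth potential (\ref{V}) and a decay rate, the scenario proposed in \cite{khalifeh} becomes a full history of inflation, reheating, and radiation, matter and dark energy eras. The primordial perturbations are adiabatic, and the model predicts the relation (\ref{final}). An upper limit $r<0.01$ at the present value of the tilt would rule out the potential (\ref{V}) in the regime $\ell H_k\gg1$. It would not affect Results 1 and 2.

Several questions remain. The decay rate has no microscopic derivation here, baryogenesis is not modelled, and $\Lambda$ and $N_r$ are fitted to observation. The analysis is linear and treats matter as perfect fluids, so it says nothing about caustics, strong coupling or quantum corrections. Since $c_s\approx0.07$ during inflation, the bispectrum may be observable, and computing it is the next test of the model.

\end{document}
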